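\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Entropic curvature of abelian Cayley graphs -- a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kamtue, Liu, M\"unch and Peyerimhoff proved that random walks on finite abelian Cayley graphs have strictly positive entropic curvature and satisfy a finite-dimensional curvature condition. We give a short, self-contained proof of their theorem, with better constants. It uses an elementary Poincar\'e inequality on cycles and pointwise estimates for one quadratic form, and it needs no numerical computation. We also show that the entropic curvature of the $n$-cycle has exact order $n^{-4}$.
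\end{abstract}

\tableofcontents

\section{Introduction}

The entropic curvature of a finite reversible Markov chain, due to Erbar and Maas \cite{EM} and Mielke \cite{Mi}, measures the convexity of the entropy in a transport metric built from the logarithmic mean. A dimension parameter was added in \cite{KLMP23}, leading to the condition $CD_{ent}(K,N)$ recalled in Subsection \ref{subsec:setup}. Random walks on abelian Cayley graphs satisfy $CD_{ent}(0,\infty)$ by \cite[Proposition 5.4]{EM}. The main theorem of Kamtue, Liu, M\"unch and Peyerimhoff \cite{KLMP24} makes the curvature strictly positive and the dimension finite. This note gives a simpler proof of that theorem.

\subsection{Our results}

Let $X$ be a non-trivial finite abelian group, written additively, and let $S=-S\subset X\setminus\{0\}$ be a generating set. We consider Markov kernels $Q$ on $X$ with
\begin{equation}\label{eq:hyp}
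Q(x,x+s)=c_s=c_{-s}>0\qquad\text{for all $x\in X$, $s\in S$,}
\end{equation}
and $Q(x,y)=0$ for $y-x\notin S\cup\{0\}$.

\begin{theorem}\label{thm:main}
Let $Q_{\min}:=\min_{s\in S}c_s$, let $r$ be the largest order of an element of $S$, and let $S_2$ be the set of elements of $S$ of order $2$. Put
\[
N_0:=\tfrac{\sqrt3}{2}\,|S\setminus S_2|+|S_2|.
\]
Then $(X,Q)$ satisfies $CD_{ent}(K,N)$ for each of the pairs
\[
(K,N)=\left(\frac{Q_{\min}}{3r^4},\infty\right),\qquad (0,N_0),\qquad \left(\frac{Q_{\min}}{6r^4},2N_0\right).
\]
\end{theorem}

The first two pairs are Theorems \ref{thm:inf} and \ref{thm:fin} below, and the third is obtained by averaging these two inequalities. In \cite[Theorem 1.1]{KLMP24}, the constants $3$, $6$ and $\sqrt3/2=0.866\ldots$ are replaced by $50$, $100$ and $0.93$. The condition $CD_{ent}(K,N)$ becomes weaker when $K$ decreases or $N$ increases, so Theorem \ref{thm:main} contains that result.

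\begin{remark}
Assumption \eqref{eq:hyp} is the hypothesis of \cite[Theorems 3.4 and 3.5]{KLMP24}. In their combined statement \cite[Theorem 1.1]{KLMP24}, the independence of $Q(x,x+s)$ from $x$ is implicit in the definition of $Q_{\min}$. It cannot be omitted, as the negatively curved prism in \cite[Section 5.3]{KLMP24} shows.
\end{remark}

The proof is motivated by the following computation on a circle of length $n$. For a density $\rho$ and a gradient $g=f'$, we would like to bound
\[
\int\rho\,(g')^2+\int\rho\,\big((\log\rho)''\big)^2g^2
\]
from below by a multiple of $\int\rho g^2$. The function $h=\sqrt\rho\,g$ has a zero, so the Poincar\'e inequality and an integration by parts give
\[
n^{-2}\int h^2\lesssim\int (h')^2\le\int\rho\,(g')^2+\frac12\int|(\log\rho)''|\,h^2 .
\]
Now use $|z|\le z^2/\lambda+\lambda/4$ in the last term, with $\lambda$ a small multiple of $n^{-2}$. This yields a lower bound of order $n^{-4}$. Proposition \ref{prop:E}(b) carries out this computation at a single vertex of the graph.

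Our second result, which is not needed for Theorem \ref{thm:main}, shows that the order $r^{-4}$ is optimal. It removes the factor $(\log n)^2$ from the upper bound in \cite[Theorem 1.2]{KLMP24}.

\begin{theorem}\label{thm:cycle}
Let $X=\mathbb Z_n$ with $n\ge6$, $S=\{\pm1\}$ and $c_{\pm1}=q\le\frac12$. Then the entropic curvature satisfies
\[
\frac{q}{3n^4}\le K_{ent}\le\frac{25000\,q}{(n-3)^4}.
\]
\end{theorem}

\subsection{Previous work}

The Bochner formula in Lemma \ref{lem:bochner} comes from \cite[Section 5]{EM}. Other derivations of non-negative curvature for these chains are given in \cite{FM,MWZ}.

The closest work is \cite{KLMP24}, and we follow it in several places: the reduction to one generator at a time, the function $b$ and its integral representation, the inequality in Proposition \ref{prop:E}(c), and the final Cauchy--Schwarz and averaging steps. All of these are proved here.

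The two main estimates are treated differently. For positive curvature, the proof in \cite{KLMP24} selects an edge of maximal energy on each cycle, grows a maximal interval on which $\rho$ stays large, and distinguishes two cases according to the oscillation of the gradient there. For finite dimension, it makes a second case distinction. Both arguments depend on computer minimization of transcendental functions \cite[Proposition 2.2(d),(f)]{KLMP24}. We replace all of this by parts (a) and (b) of Proposition \ref{prop:E}, which follow from the AM--GM and Cauchy--Schwarz inequalities.

Three of our tools are classical. The substitution $h=\sqrt\rho\,g$ is the ground state transform (see, e.g., \cite{FS}). Inequality \eqref{eq:psi} is a case of the refined AM--GM inequality of Aldaz \cite{Al}. The last step in Proposition \ref{prop:E}(c) is the hyperbolic Wilker inequality \cite{Zhu}.

\section{Setup and Notation}

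\subsection{Entropic curvature on abelian Cayley graphs}\label{subsec:setup}

Since $Q$ is symmetric, its steady state is uniform. We write $\E$ for the average over $X$. With
\[
\nabla_sf(x):=f(x+s)-f(x),\qquad D_s:=\nabla_s+\nabla_{-s},
\]
the Laplacian is $\Delta=\sum_{s\in S}c_s\nabla_s=\frac12\sum_{s\in S}c_sD_s$. It is self-adjoint and commutes with every $\nabla_s$.

The logarithmic mean of $y,z>0$ is $\theta(y,z):=\int_0^1y^pz^{1-p}\,dp$. It is symmetric and homogeneous, it equals $(y-z)/(\log y-\log z)$ for $y\ne z$, and
\[
\sqrt{yz}\le\theta(y,z)\le\frac{y+z}2 .
\]
For $\rho:X\to(0,\infty)$ and $f:X\to\mathbb R$, put
\begin{align*}
\widehat\rho_s(x)&:=\theta(\rho(x),\rho(x+s)),\\
\widehat\Delta_s\rho(x)&:=\partial_1\theta(\rho(x),\rho(x+s))\,\Delta\rho(x)+\partial_2\theta(\rho(x),\rho(x+s))\,\Delta\rho(x+s).
\end{align*}
In this notation, the two forms of Erbar and Maas read
\begin{align*}
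\cA_\rho(f)&=\frac12\sum_{s\in S}c_s\,\E\big[\widehat\rho_s\,(\nabla_sf)^2\big],\\
\cB_\rho(f)&=\frac12\sum_{s\in S}c_s\,\E\Big[\tfrac12(\widehat\Delta_s\rho)(\nabla_sf)^2-\widehat\rho_s\,\nabla_sf\;\nabla_s\Delta f\Big].
\end{align*}

\begin{definition}[see \cite{KLMP23,KLMP24}]
The chain $(X,Q)$ satisfies $CD_{ent}(K,N)$ if, for all $\rho:X\to(0,\infty)$ and $f:X\to\mathbb R$,
\[
\cB_\rho(f)\ge K\cA_\rho(f)+\frac1N\,\E\big[\rho\,(\Delta f)^2\big].
\]
Its \emph{entropic curvature} $K_{ent}$ is the largest $K$ for which $CD_{ent}(K,\infty)$ holds.
\end{definition}

By homogeneity, there is no need to normalize $\rho$.

\subsection{Three estimates for the logarithmic mean}

For $y,z,y',z'>0$, the weighted AM--GM inequality gives
\begin{align}
R(y,z;y',z')&:=y'\,\partial_1\theta(y,z)+z'\,\partial_2\theta(y,z)-\theta(y',z')\nonumber\\
&\phantom{:}=\int_0^1y^pz^{1-p}\left[p\,\frac{y'}{y}+(1-p)\frac{z'}{z}-\Big(\frac{y'}{y}\Big)^p\Big(\frac{z'}{z}\Big)^{1-p}\right]dp\ge0.\label{eq:R}
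\end{align}
Note that $R(y,z;y,z)=0$. For $\alpha,\beta,\gamma>0$, let
\[
b(\alpha,\beta,\gamma):=R(\beta,\gamma;\alpha,\beta)=R(\gamma,\beta;\beta,\alpha),\qquad \theta_-:=\theta(\alpha,\beta),\qquad\theta_+:=\theta(\beta,\gamma).
\]
We study the following quadratic form in $u,v\in\mathbb R$:
\[
F=F(\alpha,\beta,\gamma;u,v):=(\theta_-+\theta_+)(u-v)^2+b(\gamma,\beta,\alpha)\,u^2+b(\alpha,\beta,\gamma)\,v^2 .
\]

\begin{proposition}\label{prop:E}
Let $\alpha,\beta,\gamma>0$, $u,v\in\mathbb R$ and $0<\lambda\le1$. Then
\begin{itemize}
\item[(a)] $\displaystyle F\ge\frac2{\sqrt3}\,\beta\,(u-v)^2$,
\item[(b)] $\displaystyle \frac6\lambda\,F\ge\beta(u^2+v^2)-2\sqrt{\theta_-\theta_+}\,uv-\frac\lambda4\big(\theta_-u^2+\theta_+v^2\big)$,
\item[(c)] $4\theta(\alpha,\beta)+b(\alpha,\beta,\alpha)\ge2(\alpha+\beta)$.
\end{itemize}
\end{proposition}

\begin{proof}
For $p\in[0,1]$, put
\[
\alpha_p:=\alpha^p\beta^{1-p},\qquad\gamma_p:=\gamma^p\beta^{1-p},\qquad\psi_p:=p\,\alpha\gamma+(1-p)\beta^2-\alpha_p\gamma_p .
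\]
Then $\theta_-=\int_0^1\alpha_p\,dp$ and $\theta_+=\int_0^1\gamma_p\,dp$, and \eqref{eq:R} gives
\begin{equation}\label{eq:b}
b(\gamma,\beta,\alpha)=\int_0^1\frac{\psi_p}{\alpha_p}\,dp,\qquad b(\alpha,\beta,\gamma)=\int_0^1\frac{\psi_p}{\gamma_p}\,dp .
\end{equation}
Let $\delta:=|\beta-\sqrt{\alpha\gamma}|$. By AM--GM, $\alpha_p\gamma_p\le\big(p\sqrt{\alpha\gamma}+(1-p)\beta\big)^2$, which is the same as
\begin{equation}\label{eq:psi}
\psi_p\ge p(1-p)\,\delta^2 .
\end{equation}

\medskip
(a) Let $\sigma_p:=\alpha_p+\gamma_p$. By Cauchy--Schwarz, $u^2/\alpha_p+v^2/\gamma_p\ge(u-v)^2/\sigma_p$. Since $\psi_p\ge0$, we obtain from \eqref{eq:b} that
\[
F\ge(u-v)^2\int_0^1\Big(\sigma_p+\frac{\psi_p}{\sigma_p}\Big)dp .
\]
Moreover, $\psi_p\ge(1-p)\beta^2-\sigma_p^2/4$, so
\[
\sigma_p+\frac{\psi_p}{\sigma_p}\ge\frac34\,\sigma_p+\frac{(1-p)\beta^2}{\sigma_p}\ge\beta\sqrt{3(1-p)} .
\]
The right hand side integrates to $2\beta/\sqrt3$.

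\medskip
(b) Let $m:=\sqrt{\theta_-\theta_+}$. We have $m\le\theta_-+\theta_+$ and $m\ge(\beta\sqrt{\alpha\gamma})^{1/2}\ge\beta-\delta$. Hence
\begin{align}
\beta(u^2+v^2)-2m\,uv&=m(u-v)^2+(\beta-m)(u^2+v^2)\nonumber\\
&\le(\theta_-+\theta_+)(u-v)^2+\delta u^2+\delta v^2.\label{eq:gst}
\end{align}
Next, $\frac12(1/\gamma_p+1/\gamma_{1-p})\ge1/\sqrt{\beta\gamma}\ge1/\theta_+$. Together with \eqref{eq:b} and \eqref{eq:psi}, this shows that $b(\alpha,\beta,\gamma)\ge\delta^2/(6\theta_+)$. Therefore
\[
\delta\le\frac{\delta^2}{\lambda\theta_+}+\frac\lambda4\,\theta_+\le\frac6\lambda\,b(\alpha,\beta,\gamma)+\frac\lambda4\,\theta_+ .
\]
By symmetry, $\delta\le\frac6\lambda b(\gamma,\beta,\alpha)+\frac\lambda4\theta_-$. Inserting these two bounds into \eqref{eq:gst} and using $1\le6/\lambda$ proves (b).

\medskip
(c) By homogeneity and continuity, we may take $\alpha=e^t$ and $\beta=e^{-t}$ with $t\neq0$. Then $\theta:=\theta(\alpha,\beta)=(\sinh t)/t$. Differentiating the closed formula for the logarithmic mean gives
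\[
b(\alpha,\beta,\alpha)=\frac{\alpha(\theta/\beta-1)+\beta(1-\theta/\alpha)}{2t}-\theta=2\theta^2\cosh t-2\theta .
\]
Thus
\[
4\theta+b(\alpha,\beta,\alpha)=(\alpha+\beta)\left[\Big(\frac{\sinh t}{t}\Big)^2+\frac{\tanh t}{t}\right].
\]
The first term in the bracket is at least $1+t^2/3$, by the Taylor series of $\sinh$. The second is at least $1-t^2/3$, because $\tanh't=1-\tanh^2t\ge1-t^2$.
\end{proof}

\section{Curvature bounds for abelian Cayley graphs}

\subsection{Reduction to single generators}

Fix $\rho$ and $f$. For $s\in S$, define
\[
F_s(x):=F\big(\rho(x-s),\rho(x),\rho(x+s);\ \nabla_sf(x-s),\nabla_sf(x)\big).
\]
For these arguments of $F$ we have $v-u=D_sf(x)$. Let $\kappa_s:=\frac12$ for $s\in S_2$ and $\kappa_s:=1$ otherwise.

\begin{lemma}\label{lem:bochner}
We have
\[
\cB_\rho(f)\ge\frac14\sum_{s\in S}\kappa_s\,c_s^2\;\E[F_s],
\]
with equality if $S=\{s,-s\}$.
\end{lemma}

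\begin{proof}
Fix $s$ and write $g:=\nabla_sf$. From $\nabla_s\Delta f=\Delta g$, the identity $-2g\Delta g=\sum_tc_t(\nabla_tg)^2-\Delta(g^2)$ and the self-adjointness of $\Delta$, we get
\[
\E\big[(\widehat\Delta_s\rho)g^2-2\widehat\rho_s\,g\,\nabla_s\Delta f\big]=\E\Big[\widehat\rho_s\sum_{t\in S}c_t(\nabla_tg)^2+\big(\widehat\Delta_s\rho-\Delta\widehat\rho_s\big)g^2\Big].
\]
Since $R(y,z;y,z)=0$, we have $\widehat\Delta_s\rho-\Delta\widehat\rho_s=\sum_tc_tR_{s,t}$, where
\[
R_{s,t}(x):=R\big(\rho(x),\rho(x+s);\rho(x+t),\rho(x+s+t)\big)\ge0 .
\]
Therefore
\[
\cB_\rho(f)=\frac14\sum_{s,t\in S}c_sc_t\,\E[T_{s,t}],\qquad T_{s,t}:=\widehat\rho_s(\nabla_t\nabla_sf)^2+R_{s,t}(\nabla_sf)^2\ge0 .
\]
If $\alpha,\beta,\gamma,u,v$ are the arguments in the definition of $F_s(x)$, then
\begin{align*}
T_{s,-s}(x)&=\theta_+(u-v)^2+b(\alpha,\beta,\gamma)\,v^2,\\
T_{s,s}(x-s)&=\theta_-(u-v)^2+b(\gamma,\beta,\alpha)\,u^2 .
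\end{align*}
So $\E[T_{s,-s}]+\E[T_{s,s}]=\E[F_s]$. We keep only the terms with $t\in\{s,-s\}$. For $s\in S_2$ this is a single term, which accounts for $\kappa_s$.
\end{proof}

\subsection{Lower bound in infinite dimension}

\begin{theorem}\label{thm:inf}
$(X,Q)$ satisfies $CD_{ent}\big(Q_{\min}/(3r^4),\infty\big)$.
\end{theorem}

\begin{proof}
Let $\lambda:=4/r^2\le1$. Fix $s\in S$ of order $n\le r$ and a coset $\{x_i=x_0+is: i\in\mathbb Z_n\}$. Put
\[
g_i:=\nabla_sf(x_i),\qquad h_i:=\sqrt{\widehat\rho_s(x_i)}\;g_i .
\]
Since $\sum_ig_i=0$, we have $\min h\le0\le\max h$. Going once around the cycle, we see that $\sum_i|h_i-h_{i-1}|\ge2(\max h-\min h)\ge2\max|h|$. By Cauchy--Schwarz,
\begin{equation}\label{eq:poincare}
\sum_i(h_i-h_{i-1})^2\ge\frac4n\max_ih_i^2\ge\lambda\sum_ih_i^2 .
\end{equation}
We sum Proposition \ref{prop:E}(b) over the coset, and then use $\rho(x_i)+\rho(x_{i+1})\ge2\widehat\rho_s(x_i)$ and \eqref{eq:poincare}:
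\begin{align*}
\frac6\lambda\sum_iF_s(x_i)&\ge\sum_i\big(\rho(x_i)+\rho(x_{i+1})\big)g_i^2-2\sum_ih_{i-1}h_i-\frac\lambda2\sum_ih_i^2\\
&\ge\sum_i(h_i-h_{i-1})^2-\frac\lambda2\sum_ih_i^2\;\ge\;\frac\lambda2\sum_ih_i^2 .
\end{align*}
Summing over all cosets gives $\E[F_s]\ge\frac{\lambda^2}{12}\,\E[\widehat\rho_s(\nabla_sf)^2]$. Since $\kappa_sc_s\ge Q_{\min}/2$, Lemma \ref{lem:bochner} yields
\[
\cB_\rho(f)\ge\frac{Q_{\min}\lambda^2}{48}\,\cA_\rho(f)=\frac{Q_{\min}}{3r^4}\,\cA_\rho(f).\qedhere
\]
\end{proof}

\subsection{Lower bound in finite dimension}

\begin{theorem}\label{thm:fin}
$(X,Q)$ satisfies $CD_{ent}(0,N_0)$.
\end{theorem}

\begin{proof}
Let $d_s:=1$ for $s\in S_2$ and $d_s:=\sqrt3/2$ otherwise, so that $\sum_sd_s=N_0$. We claim that
\begin{equation}\label{eq:dim}
\kappa_s\,\E[F_s]\ge\frac1{d_s}\,\E\big[\rho\,(D_sf)^2\big].
\end{equation}
For $s\notin S_2$, this is Proposition \ref{prop:E}(a). For $s\in S_2$, the arguments of $F_s(x)$ satisfy $\alpha=\gamma$ and $u=-v$, so Proposition \ref{prop:E}(c) gives
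\[
F_s(x)=2v^2\big(4\theta(\alpha,\beta)+b(\alpha,\beta,\alpha)\big)\ge\big(\rho(x)+\rho(x+s)\big)\big(D_sf(x)\big)^2 .
\]
Here $(D_sf)^2$ is invariant under $x\mapsto x+s$, and \eqref{eq:dim} follows by averaging.

By Lemma \ref{lem:bochner}, \eqref{eq:dim} and Cauchy--Schwarz,
\[
\cB_\rho(f)\ge\E\Big[\rho\sum_{s\in S}\frac{(\frac12c_sD_sf)^2}{d_s}\Big]\ge\frac1{N_0}\,\E\big[\rho\,(\Delta f)^2\big].\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{A matching upper bound for cycles}

The test density in \cite{KLMP24} is Gaussian. We use instead a density which vanishes to fourth order at the ends of an arc.

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
The lower bound is Theorem \ref{thm:inf}. For the upper bound, let $k:=n-3\ge3$, $\omega:=\pi/k$ and $\tau_i:=\sin(i\omega)$. Put $\rho(i):=\tau_i^4$ for $1\le i\le k-1$, and $\rho:=\varepsilon>0$ at the four vertices $k,k+1,k+2,0$. Let $g_i:=1$ for $1\le i\le k-2$, let $g_{k+1}:=-(k-2)$, and let $g_i:=0$ otherwise. Since $\sum_ig_i=0$, we have $g=\nabla_1f$ for some $f$. As $F_{-1}=F_1$, the equality case of Lemma \ref{lem:bochner} gives
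\begin{equation}\label{eq:ratio}
K_{ent}\le\frac{\cB_\rho(f)}{\cA_\rho(f)}=\frac q2\cdot\frac{\sum_iF_1(i)}{\sum_i\widehat\rho_1(i)\,g_i^2}.
\end{equation}
The denominator is at least
\[
\sum_{i=0}^{k-1}\tau_i^2\tau_{i+1}^2=\frac14\sum_{i=0}^{k-1}\big(\cos\omega-\cos((2i+1)\omega)\big)^2=\frac k4\Big(\cos^2\omega+\frac12\Big)\ge\frac k8 .
\]

We bound the numerator as $\varepsilon\to0$. The four vertices with $\rho=\varepsilon$ contribute $4\varepsilon(k-2)^2\to0$. Among the other vertices, $u\ne v$ only at $i=1$ and $i=k-1$. Since $\tau_1\le\omega$ and $\tau_2\le2\omega$, the two terms $(\theta_-+\theta_+)(u-v)^2$ there total at most $34\omega^4$ for small $\varepsilon$.

What remains are the terms $b(\alpha,\beta,\gamma)$ with $(\alpha,\beta,\gamma)=(\rho(i-1),\rho(i),\rho(i+1))$ for $1\le i\le k-2$, together with their mirror images under $i\mapsto k-i$. By AM--GM we have $\psi_p+\psi_{1-p}\le\delta^2$, so \eqref{eq:b} gives
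\[
b(\alpha,\beta,\gamma)\le\frac{\delta^2}{2\min\{\beta,\gamma\}} .
\]
Here $\gamma\ge\beta/16$, because $\tau_i\le\tau_{i+1}+\tau_1\le2\tau_{i+1}$. Moreover, $\tau_{i-1}\tau_{i+1}=\tau_i^2-\tau_1^2$, so in the limit
\[
\delta=\tau_i^4-(\tau_i^2-\tau_1^2)^2\le2\omega^2\sqrt\beta .
\]
Hence each of the $2(k-2)$ remaining terms is at most $32\omega^4$ in the limit, and the numerator is at most $64k\omega^4$. Now \eqref{eq:ratio} yields $K_{ent}\le256\,q\,\omega^4\le25000\,q/k^4$.
\end{proof}

\section{Two open questions}

\begin{itemize}
\item Does $n^4K_{ent}$ converge for the simple random walk on the $n$-cycle, and if so, to which value?
\item What is the least $N$ such that all cycles satisfy $CD_{ent}(0,N)$? Theorem \ref{thm:fin} gives $N\le\sqrt3$, and constant densities show that $N\ge1$.
\end{itemize}

\end{document}
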